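\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\CC}{\mathsf C}
\newcommand{\NN}{\mathsf N}
\newcommand{\HH}{\mathrm H}
\newcommand{\pp}{\mathfrak p}
\newcommand{\BB}{\mathcal B}
\newcommand{\eps}{\varepsilon}
\newcommand{\jr}{\langle r\rangle}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\supp}{\operatorname{supp}}

\title{Unique Determination of an Isotropic Elastic Medium\\ among Anisotropic Media in Three Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
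\begin{document}
\maketitle

\begin{abstract}
We prove that a smooth isotropic elastic body in \(\R^3\) is determined by its static Dirichlet-to-Neumann map among all smooth anisotropic bodies satisfying one explicit linear constraint. Twenty of the twenty-one moduli of the competing body are free, whereas the recent uniqueness theorems for the Lam\'e parameters allow two. The same conclusion holds for competitors with a fixed plane of symmetry, for cubic competitors with smoothly varying axes, and for transversely isotropic competitors whose axis omits a direction. The proof rests on a Carleman estimate for linear functionals on the solutions of the isotropic system. It needs no smallness, no analyticity, and no unique continuation theorem for the anisotropic operator.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The elastic model and the inverse problem}

Let \(\Omega\subset\R^3\) be a bounded domain with \(C^\infty\) boundary. An \emph{elasticity tensor} \(\CC\) is a real symmetric bilinear form on symmetric \(3\times3\) matrices. It has 21 independent components \(C_{ijkl}\), and it is \emph{strongly convex} if it is positive definite. A smooth strongly convex field on \(\overline\Omega\) defines the operator
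\[
 L_\CC u=\Div(\CC\eps(u)),\qquad \eps(u)=\tfrac12(\nabla u+\nabla u^T).
\]
Its Dirichlet-to-Neumann (DN) map \(\Lambda_\CC\) sends the boundary value of a solution of \(L_\CC u=0\) to its traction. The tensor is \emph{isotropic} if \(\CC(\eps,\eps)=\lambda(\tr\eps)^2+2\mu|\eps|^2\).

Diao and Durdiev \cite[Theorem 1.1]{DD} and, independently, OpenAI \cite{OE} proved that two smooth strongly convex isotropic tensors with the same DN map coincide. We ask whether the measurements themselves force isotropy: if \(\CC_1\) is isotropic and \(\Lambda_{\CC_1}=\Lambda_{\CC_2}\), must \(\CC_2=\CC_1\)? We show that the nineteen linear conditions expressing the isotropy of \(\CC_2\) can be replaced by one.

\subsection{Existing results and discussion}

The problem is the elastic analogue of Calder\'on's problem \cite{Cal,SU}. For isotropic media with nearly constant shear modulus, uniqueness is due to Nakamura and Uhlmann \cite{NU} and Eskin and Ralston \cite{ER}. The global theorem of \cite{DD,OE} has been followed by stability estimates at finite regularity \cite{DDs}, recovery of the density at a fixed frequency \cite{DDDZ}, and a reconstruction procedure \cite{LLLN}. In these works all media are isotropic.

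For static anisotropic elasticity, uniqueness is known for piecewise homogeneous bodies under conditions on the interfaces \cite{CHN}, and boundary determination is studied in \cite{ISSW}. The results closest to ours concern the linearization at a constant isotropic tensor. Yang and Zhai \cite{YZ} proved that it is injective on transversely isotropic perturbations with a known axis. Diao and Durdiev \cite{DDa} showed that on unrestricted perturbations it has a kernel, given by a fourth-order operator acting on one scalar potential. They also proved local uniqueness near constant tensors for differences whose H\"older norm is controlled by their maximum norm, provided no such difference lies in the kernel.

The smooth scalar anisotropic problem was solved by OpenAI \cite{OA}. C\^arstea, Feizmohammadi, Krupchyk and Uhlmann \cite{CFKU} simplified and extended the argument. Three ideas used below come from those two papers: the convexity of the distance of a negatively curved conformal metric, the use of moments, and a continuity argument in the conformal factor. Their proofs continue a mixed Green kernel, using unique continuation for two operators of Laplace type. A general anisotropic elasticity operator has no such structure.

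\subsection{Main theorem and key ideas}

Dot products are complex bilinear. Let \(\mathcal H_4\) be the nine-dimensional space of harmonic quartic forms on \(\R^3\). The \emph{harmonic part} \(\HH[\CC]\in\mathcal H_4\) is the harmonic form congruent to \(C_{ijkl}v_iv_jv_kv_l\) modulo \(v\cdot v\); see \cite{Bac}. It vanishes for isotropic tensors. For \(\xi\in\C^3\), the harmonic form congruent to \((\xi\cdot v)^4\) is
\[
 Z_\xi(v)=(\xi\cdot v)^4-\tfrac67(\xi\cdot v)^2(\xi\cdot\xi)(v\cdot v)+\tfrac3{35}(\xi\cdot\xi)^2(v\cdot v)^2.
\]
Let \(\Pi(x):\mathcal H_4\to\R^k\) be linear maps depending smoothly on \(x\) in a neighborhood of \(\overline\Omega\). We call \(\Pi\) \emph{hyperbolic} if there are a unit vector \(e\in\R^3\) and \(c>0\) such that
\begin{equation}\label{eq:hyp}
 |\Pi(x)Z_{e+i\xi}|\ge c(1+|\xi|)^3\qquad\text{for all }x\text{ and all }\xi\in\R^3.
\end{equation}

\begin{theorem}\label{thm:main}
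Let \(\CC_1,\CC_2\) be smooth strongly convex elasticity tensors on \(\overline\Omega\), with \(\CC_1\) isotropic. Suppose that \(\Pi(x)\HH[\CC_2(x)]=0\) in \(\Omega\) for some hyperbolic \(\Pi\). If \(\Lambda_{\CC_1}=\Lambda_{\CC_2}\), then \(\CC_1=\CC_2\).
\end{theorem}

\begin{corollary}\label{cor:main}
The hypothesis on \(\HH[\CC_2]\) holds in each of the following cases, where \(n\) is a smooth unit vector field on \(\overline\Omega\).
\begin{enumerate}[label=\textup{(\alph*)}]
\item The components of \(\CC_2\) satisfy the single relation
\[
 8C_{3333}+3(C_{1111}+C_{2222})+2C_{1122}+4C_{1212}
 =8(C_{1133}+C_{2233})+16(C_{1313}+C_{2323}).
\]
\item \(\CC_2(x)\) is transversely isotropic about \(n(x)\), and some fixed direction is nowhere parallel to \(n\).
\item \(\CC_2(x)\) is invariant under reflection in \(n(x)^\perp\), and some fixed direction is nowhere parallel or orthogonal to \(n\). This includes monoclinic and orthotropic media with a fixed symmetry plane.
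\item \(\CC_2\) has cubic symmetry with respect to a smooth orthonormal frame.
\end{enumerate}
\end{corollary}

Each case contains the theorem of \cite{DD,OE}. The axes need not be known.

\begin{remark}\label{rem:sharp}
Put \(\mathsf K=(\xi\cdot\xi)I-2\xi\xi^T\) and
\begin{equation}\label{eq:N}
 \NN(\xi)(\eps,\eps')=2\tr(\mathsf K\eps\mathsf K\eps')-(\xi\cdot\xi)^2\tr\eps\,\tr\eps',
 \qquad\text{so that}\qquad \HH[\NN(\xi)]=8Z_\xi.
\end{equation}
For \(f\in C_c^\infty(\Omega)\), the field \(\NN(\nabla)f\) lies in the linearized kernel found in \cite{DDa}; see Lemma~\ref{lem:lin}. Thus at least one constraint is necessary at the linearized level. In a half-space this degeneracy produces exact nonuniqueness (Remark~\ref{rem:half}). We do not construct a nonlinear counterexample on a bounded domain. Nor do we treat two anisotropic media, or partial data.
\end{remark}

\begin{remark}
Equal DN maps attach a compactly supported scattered field to every isotropic solution. We regard its value at \(y\) as a functional of the incident solution, and prove a Carleman estimate that localizes this functional at distance \(1/\rho(y)\) from \(y\). The weight has gradient \(O(\rho(y))\) in \(y\). Hence the whole anisotropic perturbation can be absorbed where it is smaller than a fixed power of \(1/\rho\). The localization makes the high moments of the functional small, and the constraint then makes the perturbation smaller than was assumed. This allows \(\rho\) to increase to infinity on an open set.
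\end{remark}

\subsection{Organization of the proof and notation}

Section~\ref{sec:red} defines the scattered field and its moments. Section~\ref{sec:carl} proves the Carleman estimate, and Section~\ref{sec:mom} deduces the decay of the moments. Section~\ref{sec:rig} analyzes their equations, and Section~\ref{sec:proof} completes the proof. Boundary determination is in Appendix~\ref{app}.

We write \(L_j=L_{\CC_j}\), \(h=\CC_2-\CC_1\) and \(\pp(x,\xi)=\Pi(x)Z_\xi\). Thus \(\Pi\HH[h]=0\). The Lam\'e parameters of \(\CC_1\) are \(\lambda,\mu\), and \(\kappa=(\lambda+\mu)/(\lambda+2\mu)\in(\frac14,1)\). The quantity \(|v|_k=\sum_{|\gamma|\le k}|\partial^\gamma v|\) is pointwise, and \(\jr=(1+r^2)^{1/2}\).

\section{Reduction and the scattered field}\label{sec:red}

\subsection{A supporting ball}

By Theorem~\ref{thm:bdry}, \(h\) vanishes to infinite order on \(\partial\Omega\). Extend \(h\) by zero, and extend \(\CC_1\) to a smooth strongly convex isotropic tensor that is constant near infinity. Then \(\CC_2=\CC_1+h\) is smooth and strongly convex on \(\R^3\).

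Assume for contradiction that \(h\ne0\). Take a point of \(\supp h\) farthest from \(-R'e\). For large \(R'\), the normal of the corresponding sphere at this point is close to \(e\). Since \(\pp\) is a quartic, \eqref{eq:hyp} survives a small change of \(e\). After a rigid motion we may therefore assume that, for some \(R\ge1\),
\begin{equation}\label{eq:ball}
 0\in\supp h\subset\BB=\{|x|^2\le-2Rx_1\},\qquad\text{and \eqref{eq:hyp} holds with }e=e_1.
\end{equation}

\subsection{Laplace-type systems}

We use the reduction of \cite{AITY}, in the form of \cite[Proposition 2.1]{DD} with the unknowns there divided by \(\sqrt\mu\) and \(\mu\). It provides a \(4\times4\) operator \(M\), equal to \(\Delta\) plus smooth terms of order at most one, such that for \(z=(z',z_4)\)
\[
 Mz=0\quad\Longrightarrow\quad L_1Tz=0,\qquad Tz=z'+\nabla z_4+2z_4\nabla\log\mu.
\]
Give \(\partial^\gamma z'\) the \emph{weight} \(|\gamma|\), and \(\partial^\gamma z_4\) the weight \(|\gamma|-1\). Up to terms of lower weight in each row,
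\begin{equation}\label{eq:top}
 Mz=(\Delta z',\ \Delta z_4+\kappa\Div z'),\qquad Tz=z'+\nabla z_4.
\end{equation}
These properties are needed only near \(\overline\Omega\). We cut off the coefficients of \(M-\Delta\) elsewhere, so that they have compact support.

\begin{lemma}\label{lem:two}
For a smooth vector field \(v\), put \(V=(v,\Div v)\). Then, for \(\tau\ge1\),
\begin{gather}
 |\Delta V|\le C\bigl(|V|_1+|h|_2|v|_3+|L_2v|_1\bigr),\label{eq:emb}\\
 \int_{B(y,1/\tau)}|v|_3^2\le C\tau^6\int_{B(y,2/\tau)}\bigl(|v|^2+|L_2v|_1^2\bigr).\label{eq:ell}
\end{gather}
Both inequalities also hold for Hilbert-space-valued fields.
\end{lemma}

\begin{proof}
Expansion gives \(L_1v=\mu\Delta v+O(|V|_1)\) and
\[
 \Div L_1v=(\lambda+2\mu)\Delta\Div v+2\nabla\mu\cdot\Delta v+O(|V|_1).
\]
Since \(L_1v=L_2v-\Div(h\eps(v))\), this proves \eqref{eq:emb}. Inequality \eqref{eq:ell} is the rescaled interior estimate for \(L_2\). For the last assertion, square and sum over an orthonormal basis.
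\end{proof}

\subsection{The scattered field and its moments}

Let \(Mz=0\) on \(\R^3\). The \(L_2\)-solution in \(\Omega\) with boundary value \(Tz\) has the same traction as \(Tz\). Subtract \(Tz\) from it and extend by zero. The resulting field \(w_z\) satisfies
\begin{equation}\label{eq:w}
 L_2w_z=-\Div(h\eps(Tz))\ \text{ on }\R^3,\qquad |L_2w_z|_1\le C|h|_2|z|_4.
\end{equation}
It is smooth and depends linearly and continuously on \(z\). Outside \(\BB\), \eqref{eq:emb} reads \(|\Delta V|\le C|V|_1\). Unique continuation for this inequality gives \(\supp w_z\subset\BB\).

A \emph{reduced derivative} \(D_\iota z\) is a derivative of a component of \(z\) that contains \(\partial_3\) at most once. Let \(|\iota|\) be its order and \(d(\iota)\) its weight. The equation \(Mz=0\) expresses every derivative of \(z\) through reduced ones of no larger order or weight.

\begin{lemma}\label{lem:jets}
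There is a finite-dimensional space \(\mathcal Z\) of solutions of \(Mz=0\) on \(\R^3\), each of growth \(O(e^{C|x|^2})\), on which \(z\mapsto(D_\iota z(y))_{|\iota|\le12}\) is bijective for all \(y\) near \(0\).
\end{lemma}

\begin{proof}
When a small ball \(B(0,2a)\) is rescaled to unit size, \(M\) tends to \(\Delta\). Solving the Dirichlet problem with harmonic polynomial data shows that solutions on this ball have arbitrary reduced derivatives of order at most 12 at \(0\). It remains to approximate these solutions in \(L^2(B(0,a))\).

The classical estimate \(\tau\|e^{\tau|x|^2}|v|_1\|^2\le C\|e^{\tau|x|^2}\Delta v\|^2\) on \(C_c^\infty(\R^3)\) holds with \(M^T\) in place of \(\Delta\) for a large fixed \(\tau\). Let \(g\in L^2(B(0,a))\) be orthogonal to all solutions with \(e^{-\tau|x|^2}z\in L^2\). By the estimate, \(g=M^Tv\) with \(e^{\tau|x|^2}|v|_1\in L^2\). Near infinity \(v\) is harmonic with Gaussian decay, hence zero. By unique continuation it vanishes for \(|x|>a\). Thus \(g\) is orthogonal to every solution on \(B(0,2a)\), which proves the approximation.
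\end{proof}

Let \(z_{\iota,y}\) be the basis of \(\mathcal Z\) dual to these derivatives at \(y\). It vanishes to order \(|\iota|\) at \(y\). The \emph{moments} \(m_\iota(y)=w_{z_{\iota,y}}(y)\) are smooth near \(0\), vanish outside \(\BB\), and satisfy
\begin{equation}\label{eq:mom}
 w_z=\sum_{|\iota|\le12}m_\iota D_\iota z\qquad(z\in\mathcal Z).
\end{equation}

\section{A Carleman estimate for functionals on solutions}\label{sec:carl}

\subsection{The weight on the product}

Let \(\sigma\ge1\), and let \(\rho=e^\varphi\in C^\infty(\R^3)\) satisfy
\begin{equation}\label{eq:rho}
 (\partial_j\partial_k\varphi)\ge\sigma I,\qquad\rho\ge\rho_0,\qquad
 |\partial^\gamma\varphi|\le\rho^{|\gamma|/100}\quad(1\le|\gamma|\le20).
\end{equation}
Here \(\rho_0\) exceeds a large absolute constant. Note that \(\sigma\le\rho^{0.02}\). The manifold \(X=(\R^3,\rho^2dx^2)\) is complete and has bounded geometry. Its sectional curvature on a plane \(\pi\) is
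\[
 -\rho^{-2}\bigl(\tr_\pi\partial^2\varphi+|(\partial\varphi)_{\pi^\perp}|^2\bigr)\le-2\sigma\rho^{-2}.
\]

Until Proposition~\ref{prop:carl}, all derivatives, norms and integrals refer to \(X\times X\). Subscripts \(a,b\in\{1,2\}\) denote the variables \(x,y\). For instance, \(\rho_1=\rho(x)\) and \(\rho_2=\rho(y)\). Let \(r\) be the distance from \(x\) to \(y\). We identify the two tangent spaces by parallel transport along the unique geodesic.

By \eqref{eq:rho}, \(\rho^{0.99}\) is uniformly Lipschitz on \(X\). So \(\rho_1\asymp\rho_2\) whenever \(r\le c\rho_a^{0.99}\) for either \(a\). After multiplying lengths by \(\rho_a^{-0.99}\), the metric on such a ball has uniformly bounded derivatives. The same is then true of \(r^2\) and of parallel transport. We refer to this as \emph{rescaling}.

Set
\[
 F(r)=s\int_0^r\arctan r'\,dr',\qquad \omega_a=\rho_a^{-2}\bigl(\jr^{-1}+\rho_a^{-0.7}\bigr)^{-1}.
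\]
The absolute constant \(s\) is fixed in Lemma~\ref{lem:basic}, before \(\rho_0\). The \emph{near region} is \(\{r\le2\rho_1^{0.7}\}\), and the \emph{far region} is \(\mathcal F=\{r\ge\rho_1^{0.7}\}\). On \(\mathcal F\) we have \(\omega_a\asymp\rho_a^{-1.3}\).

\begin{lemma}\label{lem:weight}
There is a smooth function \(\Phi\ge cr-C\), equal to \(F(r)\) for \(r\le\rho_1^{0.95}\), whose derivatives of orders \(1\) to \(6\) are bounded, and which has the following properties. Here \(U=(U_1,U_2)\) is a tangent vector, and \(U_a^\perp\) is the part of \(U_a\) orthogonal to \(\nabla_a\Phi\).
\begin{enumerate}[label=\textup{(\roman*)}]
\item In the near region, \(\nabla^2\Phi(U,U)\ge F''|U_1-U_2|^2\).
\item For \(r\ge1\), we have \(|\nabla_a\Phi|\ge c\) and
\(\nabla^2\Phi(U,U)\ge\sum_a\bigl(c\sigma\omega_a|U_a^\perp|^2-C1_{\mathcal F}\rho_a^{-1.4}|U_a|^2\bigr)\).
\item On \(\mathcal F\), the quantity \(|\nabla_a\nabla_b\Phi|^2\) and the first two derivatives of \(\nabla_a\nabla_b\Phi\) in the variables \(a,b\) are \(O(\rho_a^{-0.7}\rho_b^{-0.7})\).
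\end{enumerate}
\end{lemma}

\begin{proof}
First consider \(F(r)\) itself. Let \(J\) be the normal Jacobi field with end values \(U_a^\perp\). The second variation formula gives
\[
 \nabla^2F(r)(U,U)\ge F''\,dr(U)^2+F'\int_0^r\bigl(|J'|^2+2\sigma\rho^{-2}|J|^2\bigr).
\]
We have \(F'\ge rF''\) and \(r\int|J'|^2\ge|U_1^\perp-U_2^\perp|^2\), which gives (i). Keeping only the end segments of lengths \(\min(r/2,\rho_a^{0.7})\) gives (ii) without the error term. For \(r\le4\rho_1^{0.95}\), rescaling gives \(|\nabla^jF(r)|\le C\jr^{1-j}\), and hence (iii).

If \(r\ge\frac12\rho_1^{0.95}\), then also \(r\ge c\rho_2^{0.95}\), and
\begin{equation}\label{eq:hess}
 |\nabla_a^2F(r)|\le C\rho_a^{-0.95},\qquad |\nabla_1\nabla_2F(r)|\le C/r\le C\max(\rho_1,\rho_2)^{-0.95}.
\end{equation}
The first bound follows from the index lemma, with a parallel field cut off linearly over length \(c\rho_a^{0.95}\). The second follows from Rauch's comparison theorem.

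To control higher derivatives in this region we smooth \(F(r)\). Put \(\Psi_v(x)=x+\rho(x)^{-0.55}v\). Let \(\Phi^\flat\) be the average of \(F(r(\Psi_vx,\Psi_{v'}y))\) against a fixed smooth probability density supported in \(|v|,|v'|\le1\). The map \(\Psi_v\) moves points by \(O(\rho^{0.45})\). Its differential differs from parallel transport by \(O(\rho^{-0.54})\), and its second fundamental form is \(O(\rho^{-1.53})\). By \eqref{eq:hess}, the gradients in the variable \(a\) that are being averaged agree up to \(O(\rho_a^{-0.5})\). The chain rule therefore gives (ii) and \eqref{eq:hess} for \(\Phi^\flat\). Each further derivative in the variable \(a\) can be put on the averaging kernel, and gains a factor \(\rho_a^{-0.45}\). This proves (iii).

Finally, join \(F(r)\) to \(\Phi^\flat\) by a cutoff in \(r/\rho_1^{0.95}\in[1,2]\). In this zone the \(j\)-th derivatives of \(\Phi^\flat-F(r)\) are \(O(\rho_1^{0.45-0.95j})\), so (ii) and (iii) persist.
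\end{proof}

\subsection{The basic estimate}

Put \(P_a=e^\Phi\Delta_ae^{-\Phi}\) and \([f]_a=\|\rho_a^{-1}(|f|+|\nabla_af|)\|\). The next lemma is modeled on H\"ormander's estimate for the \(\bar\partial\)-complex \cite{H65}. A scalar multiplier identity based on the same convexity appears in \cite{CFKU}.

\begin{lemma}\label{lem:basic}
For real \(f,f_1,f_2\in C_c^\infty(X\times X)\), with an absolute constant \(C\),
\begin{gather}
 \sigma\bigl([f_1]_1^2+[f_2]_2^2\bigr)\le C\bigl(\|P_1f_1+P_2f_2\|^2+\|P_2^*f_1-P_1^*f_2\|^2\bigr),\label{eq:basic}\\
 \sigma[f]_a^2\le C\|P_af\|^2.\label{eq:one}
\end{gather}
\end{lemma}

\begin{proof}
\emph{Step 1: the commutator identity.} The sum of squares on the right of \eqref{eq:basic} equals \(\mathcal E+\mathcal L\), where
\[
 \mathcal E=\sum_{a,b}\|P_a^*f_b\|^2,\qquad\mathcal L=\sum_{a,b}\langle[P_b^*,P_a]f_a,f_b\rangle.
\]
With \(c_b=\Delta_b\Phi+2|\nabla_b\Phi|^2\) we have
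\(e^{-\Phi}[P_b^*,P_a]e^\Phi=-2[\Delta_a,2\nabla_b\Phi\cdot\nabla_b+c_b]\).
Integrate the second-order term by parts once. The Ricci terms cancel, and
\begin{equation}\label{eq:levi}
 \mathcal L=\int\Bigl(8\nabla^2\Phi(U,U)+4(f_2Yf_1-f_1Yf_2)-2\sum_{a,b}(\Delta_ac_b)f_af_b\Bigr).
\end{equation}
Here \(U_a=\nabla_af_a-f_a\nabla_a\Phi\), and \(Y=\nabla_1\Delta_2\Phi\cdot\nabla_1-\nabla_2\Delta_1\Phi\cdot\nabla_2\) is divergence free.

Put \(f_\pm=f_1\pm f_2\) and \(\mathcal G=\sum_a\int\omega_a(f_a^2+|\nabla f_a|^2)\). Let \(\theta\) be a cutoff in \(r/\rho_1^{0.7}\), equal to one off \(\mathcal F\) and supported in the near region. Call a term \emph{negligible} if it is \(o(1)(\mathcal G+\int\theta\jr^{-2}f_+^2)\) as \(\rho_0\to\infty\). We write \(\simeq\) for equality up to such terms. By Lemma~\ref{lem:weight}(iii), the last two terms of \eqref{eq:levi} are negligible on \(\mathcal F\). So are all terms below in which \(\theta\) is differentiated.

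\emph{Step 2: the near region.} Let \(\epsilon=\rho_1^{-0.99}\). Here \(\epsilon^2\jr\le C\rho_1^{-1.28}\). Hence the integrals of
\begin{equation}\label{eq:negl}
 \theta\epsilon^3(f_+^2+f_-^2),\qquad\theta\epsilon^2\jr^{-1}f_+^2,\qquad\theta\epsilon^2|f_+||\nabla f_-|
\end{equation}
are negligible. Write \(\Delta_a(r^2/2)=3+\vartheta_a\) and \(\Delta_0=\partial_r^2+2r^{-1}\partial_r\). For smooth even \(G\),
\[
 \Delta_aG(r)=\Delta_0G+r^{-1}G'\vartheta_a.
\]
Each \(\vartheta_a\) vanishes to second order on the diagonal. Since \(\vartheta_2(x,y)=\vartheta_1(y,x)\), their difference vanishes to third order. Rescaling gives, for \(j\le2\),
\[
 |\nabla^j\vartheta_a|\le C\epsilon^2\jr^{2-j},\qquad|\nabla^j(\vartheta_1-\vartheta_2)|\le C\epsilon^3\jr^{3-j}.
\]
It also shows that the covariant derivative of parallel transport is \(O(\epsilon^2r)\).

Put \(D_\pm=\frac12(\nabla_1\pm\nabla_2)\), \(n=\nabla_1r=-\nabla_2r\), and \(K=\frac12\Delta_0(F'^2)\). Then
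\[
 Y=2(\Delta_0F)'\,n\cdot D_++O(\epsilon^2),\qquad
 P_1^*-P_2^*=\Delta_1-\Delta_2+4F'n\cdot D_++O(\epsilon^3\jr^2).
\]
In the last sum of \eqref{eq:levi}, the coefficients of \(f_+f_-\) and \(f_-^2\) consist of \((\Delta_1-\Delta_2)F'^2\) and second derivatives of \((\Delta_1-\Delta_2)F\). They are therefore \(O(\epsilon^3)\). Also \(f_2Yf_1-f_1Yf_2=\frac12(f_+Yf_--f_-Yf_+)\). By \eqref{eq:negl},
\begin{equation}\label{eq:near}
 \mathcal L\simeq8\int\nabla^2\Phi(U,U)+\int\theta\bigl(8(\Delta_0F)'f_+\,n\cdot D_+f_--(2\Delta_0^2F+8K)f_+^2\bigr).
\end{equation}
We have \(U_1-U_2=D_+f_-+(D_--F'n)f_+\). Integration by parts gives
\begin{align}
 \int\theta F''D_+f_-\cdot(D_--F'n)f_+&\simeq-\int\theta f_+\bigl(\tfrac14F''(P_1^*-P_2^*)f_-+F'''n\cdot D_+f_-\bigr),\label{eq:cross}\\
 \int\theta F''|(D_-\mp F'n)f_+|^2&\simeq\int\theta\bigl(F''|D_-f_+|^2+(F''F'^2\pm K)f_+^2\bigr).\label{eq:osc}
\end{align}
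Up to negligible terms, the left side of \eqref{eq:osc} with the upper sign is thus at least \(\int2\theta Kf_+^2\), and also at least \(\int\theta(F''F'^2+K)f_+^2\). We combine these two bounds with weights \(0.9\) and \(0.1\).

Apply Lemma~\ref{lem:weight}(i) to the portion \(7.92\,\theta\nabla^2\Phi(U,U)\) of \eqref{eq:near}. Since \(\|(P_1^*-P_2^*)f_-\|^2\le4\mathcal E\), the first term on the right of \eqref{eq:cross} costs at most
\[
 3.96\int\theta F''|f_+|\,|(P_1^*-P_2^*)f_-|\le18\int\theta F''^2f_+^2+0.9\,\mathcal E.
\]
The functions \(F'''\), \((\Delta_0F)'\) and \(\Delta_0^2F\) are \(O(F'')\), uniformly in \(s\), where \(F''=s\jr^{-2}\). After Cauchy's inequality we retain \(\int\theta F''|D_+f_-|^2\), and the coefficient of \(\theta f_+^2\) is at least
\[
 7.048K-18F''^2+0.792F''F'^2-CF''.
\]
At \(r=0\) we have \(K=3s^2\) and \(F''=s\). So the first two terms together exceed \(s^2\) on an interval \([0,r_1]\) independent of \(s\). For \(r\ge r_1\) the third term is at least \(cs^3\jr^{-2}\), while the others are \(O(s^2\jr^{-2})\). Fix \(s\) so large that the coefficient exceeds \(\jr^{-2}\) everywhere. The rest of the Hessian is nonnegative for \(r\le1\), and we apply Lemma~\ref{lem:weight}(ii) to it for \(r\ge1\). This yields
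\begin{equation}\label{eq:low}
 \mathcal L+0.9\,\mathcal E\ge c\mathcal S-o(1)\mathcal G,
\end{equation}
where
\[
 \mathcal S=\int\theta\jr^{-2}(f_+^2+|D_+f_-|^2)+\sigma\sum_a\int_{r\ge1}\omega_a|\nabla_a^\perp f_a|^2.
\]

\emph{Step 3: control of \(\mathcal G\).} We have
\(P_b^*=\Delta_b+2\nabla_b\Phi\cdot\nabla_b+|\nabla_b\Phi|^2+\Delta_b\Phi\).
Pairing \(P_b^*f_a\) with \(\omega_af_a\) gives
\begin{equation}\label{eq:cacc}
 \mathcal G\le C\sum_{a,b}\int\omega_a(f_a^2+|P_b^*f_a|^2).
\end{equation}
Let \(\omega\) be \(\omega_a\) times a cutoff that vanishes for \(r\le r_0\) and equals one for \(r\ge2r_0\). On its support, \(|\nabla_a^2\Phi|\) and \(|\nabla_a\omega|/\omega_a\) are \(O(r_0^{-1}+\rho_0^{-0.7})\). Pairing \(P_a^*f_a\) with \(\omega\nabla_a\Phi\cdot\nabla_af_a\) and with \(\omega f_a\) gives, respectively,
\[
 2\int\omega(\nabla_a\Phi\cdot\nabla_af_a)^2\qquad\text{and}\qquad\int\omega\bigl(|\nabla_a\Phi|^2f_a^2-|\nabla_af_a|^2\bigr),
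\]
with errors \(O(r_0^{-1}+\rho_0^{-0.7})\mathcal G\). Therefore
\[
 \int\omega f_a^2\le C\int\omega\bigl(|\nabla_a^\perp f_a|^2+|P_a^*f_a|^2\bigr)+C(r_0^{-1}+\rho_0^{-0.7})\mathcal G.
\]
Fix \(r_0\) large, and use \eqref{eq:cacc} and \(\sigma\omega_a\le\rho_0^{-1}\). We obtain
\begin{equation}\label{eq:core}
 \sigma\mathcal G\le C\mathcal S+o(1)\mathcal E+C\sigma\int_{r\le2r_0}\rho_1^{-2}f_-^2.
\end{equation}
The last term is controlled by a Hardy inequality. The field \(\nabla_1\varphi\cdot D_+\), with \(\varphi=\varphi(x)\), annihilates \(r\) and has divergence \(\frac12\Delta_1\varphi+O(\epsilon^3r)\). In dimension three, \eqref{eq:rho} gives \(\Delta_1\varphi-|\nabla_1\varphi|^2\ge3\sigma\rho_1^{-2}\). Expand
\[
 \int\chi(r)\,\bigl|D_+f_-+\tfrac12f_-\nabla_1\varphi\bigr|^2\ge0,
\]
where \(\chi\ge0\) has compact support and equals one on \([0,2r_0]\). This bounds the last term of \eqref{eq:core} by \(C\mathcal S\). Now \eqref{eq:low} gives \(\sigma\mathcal G\le C(\mathcal E+\mathcal L)\). Since \(\omega_a\ge c\rho_a^{-2}\), this proves \eqref{eq:basic}.

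\emph{Step 4: one variable.} Take \(f_a=f\) and let the other component be zero. Then \(\|P_af\|^2=\|P_a^*f\|^2+\mathcal L\). The term containing \(Y\) is absent, and \(|U_1-U_2|=|(\nabla_a-F'\nabla_ar)f|\). Formula \eqref{eq:osc} holds with \(\nabla_a,\nabla_ar\) in place of \(D_-,n\). Neither \eqref{eq:cross} nor the Hardy inequality is needed, because \(f_-^2=f_+^2\). Steps 2 and 3 then involve only \(\nabla_a\) and \(P_a^*\), and they give \eqref{eq:one}.
\end{proof}

\subsection{Passage to functionals}

We return to Euclidean derivatives and measure. For solutions of \(Mz=0\) on \(\R^3\), put
\[
 \|z\|_y^2=\int|z(x)|^2e^{-2\Phi(x,y)}\rho(x)^2\,dx.
\]
Since \(\|z\|_y\le e^{Cr(y,y')}\|z\|_{y'}\), the Hilbert space \(\mathcal X\) of solutions of finite norm does not depend on \(y\). We also write \(\|\cdot\|_y\) for the dual norm.

\begin{proposition}\label{prop:carl}
If \(\sigma\) is large in terms of \(M\), then every \(\mathsf v\in C_c^\infty(\R^3;\mathcal X^*)\) satisfies, with an absolute constant \(C\),
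\[
 \sigma\int\bigl(\|\mathsf v(y)\|_y^2+\rho^{-2}\|\nabla\mathsf v(y)\|_y^2\bigr)dy\le C\int\rho^{-2}\|\Delta\mathsf v(y)\|_y^2\,dy.
\]
\end{proposition}

\begin{proof}
The operators
\[
 P_1'=e^\Phi\rho_1^{-5/2}M_x^T\rho_1^{1/2}e^{-\Phi},\qquad P_2'=e^\Phi\rho_2^{-5/2}\Delta_y\rho_2^{1/2}e^{-\Phi}
\]
commute. The Laplacian of \(X\) is \(\rho^{-5/2}\Delta\rho^{1/2}+O(\rho^{-1.98})\). Hence \(\|(P_a'-P_a)f\|\le C_M[f]_a\) in \(L^2(X\times X;\R^4)\).

By density we may assume that \(\mathsf v(y)z=\int k_2(x,y)\cdot z(x)\,dx\) with \(k_2\in C_c^\infty\). For any \(k_1\in C_c^\infty\), set
\[
 f_1=e^\Phi\rho_1^{-1/2}\rho_2^{-5/2}k_1,\qquad f_2=e^\Phi\rho_1^{-5/2}\rho_2^{-1/2}k_2,\qquad g=P_1'f_1+P_2'f_2.
\]
Then \(\|g\|^2=\iint e^{2\Phi}(\rho_1\rho_2)^{-2}|M_x^Tk_1+\Delta_yk_2|^2dx\,dy\). The annihilator of \(M_x^TC_c^\infty\) consists of functions solving \(M_xz=0\) for almost every \(y\). By duality,
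\begin{equation}\label{eq:inf}
 \inf_{k_1}\|g\|^2\le\int\rho^{-2}\|\Delta\mathsf v\|_y^2\,dy.
\end{equation}

Put \(d\phi=(P_2\phi,-P_1\phi)\) and \(d'\phi=(P_2'\phi,-P_1'\phi)\). By \eqref{eq:one}, \(\|(d'-d)\phi\|\le\frac12\|d\phi\|\) for large \(\sigma\). Apply the Lax--Milgram lemma in the completion of \(C_c^\infty\) under \(\|d\phi\|\). It gives \(\phi\) such that \((\tilde f_1,\tilde f_2)=(f_1,f_2)+d'\phi\in L^2\) satisfies
\[
 P_2^*\tilde f_1-P_1^*\tilde f_2=0,\qquad P_1'\tilde f_1+P_2'\tilde f_2=g.
\]
This system is uniformly elliptic on a manifold of bounded geometry. Thus \(\tilde f_a\in H^2\), and \eqref{eq:basic} applies by density. Absorbing \(P_a'-P_a\) gives \(\sigma[\tilde f_2]_2^2\le C\|g\|^2\).

The kernel \(\tilde k_2\) corresponding to \(\tilde f_2\) differs from \(k_2\) by a limit of elements of \(M_x^TC_c^\infty\). So \(\tilde k_2\) still represents \(\mathsf v\), and \(\nabla_y\tilde k_2\) represents \(\nabla\mathsf v\). Finally,
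\[
 \iint e^{2\Phi}\rho_1^{-2}\bigl(|\tilde k_2|^2+\rho_2^{-2}|\nabla_y\tilde k_2|^2\bigr)dx\,dy\le C[\tilde f_2]_2^2.
\]
Together with \eqref{eq:inf}, this proves the proposition.
\end{proof}

\section{Decay of the moments}\label{sec:mom}

\subsection{A family of conformal factors}

Fix \(A\ge1\), to be specified in Lemma~\ref{lem:hypcarl}. For small \(\ell>0\), write \(B_j=B(0,j\ell)\). For \(0<\delta\le\ell^2/(4R)\) and \(b\ge0\), put
\begin{equation}\label{eq:family}
 \psi=e^{A(x_1+\delta)}-1,\qquad g_b=1+\int_0^be^{\tau\psi}d\tau,\qquad\rho=\rho_0e^{\sigma|x|^2}g_b^{100}.
\end{equation}
Sums of log-convex functions are log-convex, so \(\log g_b\) is convex. Also \(\int_0^b\tau^je^{\tau\psi}d\tau\le C_jg_b^{j+1}\), as one checks separately for \(b\psi\ge-1\) and \(b\psi<-1\). We fix \(\sigma\) large in terms of \(M\) and the constants of Lemma~\ref{lem:two}. We then fix \(\rho_0\) large in terms of \(\sigma\) and \(A\), so that \eqref{eq:rho} holds for all \(b\) and \(\delta\).

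Where \(\psi<0\) we have \(g_b\le1+1/|\psi|\). By \eqref{eq:ball}, it follows that
\begin{equation}\label{eq:deep}
 \rho\le C\ell^{-200}\quad\text{on the convex set }\ \BB\cap\{x_1\le-\ell^2/(2R)\}\supset\BB\setminus B_1.
\end{equation}
Constants written \(C_\ell\) may depend on \(\ell\), but not on \(b\) or \(\delta\).

\subsection{The scattered field away from the contact point}

The next lemma controls a cutoff error. In the region where \(h\) is large, it uses only the coercivity of \(L_2\).

\begin{lemma}\label{lem:out}
If \(\ell\) is small, then every solution \(z\) satisfies
\[
 \|w_z\|_{L^2(\R^3\setminus B_2)}\le\exp(-\ell^{-201})\|w_z\|_{L^2(B_2\setminus B_1)}+C_\ell S,\qquad S=\|z\|_{H^4(\BB\setminus B_1)}.
\]
\end{lemma}

\begin{proof}
Let \(a=\ell/4\), \(y\in\overline{B_3}\setminus B_2\), and \(W=\exp(\tau a^2|x-y|^{-2})\), where \(\ell^{-1}\le\tau\le\ell^{-203}\). For \(V\) supported in \(a/2<|x-y|<4a\), the classical Carleman estimate gives \(\tau\|W|V|_1\|^2\le C\|W\Delta V\|^2\). We have \(|\nabla\log W|\le C\tau/\ell\). Since \(h\) is flat at \(0\), we also have \((\tau/\ell)^3|h|_2\le1\) on \(B_4\) for small \(\ell\). Lemma~\ref{lem:two} then gives \(\|Wv\|\le C\|W|L_2v|_1\|\) for \(v\) supported in the annulus.

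Apply this to a cutoff of \(w=w_z\), and estimate the commutator by \eqref{eq:ell}. In \(L^2\) norms,
\[
 \|w\|_{B(y,2a)}\le e^{C\tau}\bigl(\|w\|_{B(y,a)}+S\bigr)+e^{-\tau/C}\|w\|_{B_4\setminus B_1}.
\]
The field \(w\) vanishes on \(B(3\ell e_1,a)\). Every \(y\) can be reached from \(3\ell e_1\) within the shell by an absolute number \(N\) of steps of length at most \(a\). At step \(j\) use \(\tau=(4C^2)^{N-j}\ell^{-202}\). This yields
\[
 \|w\|_{B_3\setminus B_2}\le\exp(-c\ell^{-202})\|w\|_{B_4\setminus B_1}+C_\ell S.
\]
Finally, test \eqref{eq:w} with \(\chi^2w\), where \(\chi=0\) on \(B_2\) and \(\chi=1\) off \(B_3\). The inequalities of Korn and Poincar\'e give \(\|w\|_{\R^3\setminus B_2}\le C\ell^{-1}\|w\|_{B_3\setminus B_2}+CS\). Combine the two bounds and absorb the norm over \(B_4\setminus B_2\).
\end{proof}

\subsection{The moment estimate}

\begin{proposition}\label{prop:mom}
Let \(\ell\) be small, and suppose that
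\begin{equation}\label{eq:boot}
 |h|_2\le\rho^{-10}\quad\text{on }B_4.
\end{equation}
Then \(\int_{B_3}\rho^{2|\iota|+1}|m_\iota|^2\le C_\ell\) for \(|\iota|\le12\).
\end{proposition}

\begin{proof}
On a ball of radius \(2/\rho(y)\) about \(y\), the values of \(\rho\) are comparable, and so are the norms \(\|\cdot\|_{y'}\). Apply Proposition~\ref{prop:carl} to \((\mathsf v,\Div\mathsf v)\), where \(\mathsf v\in C_c^\infty(B_4;(\mathcal X^*)^3)\), and use \eqref{eq:emb}. The term \(|V|_1\) is absorbed because \(\sigma\) is large. The term \(|h|_2|\mathsf v|_3\) is absorbed by \eqref{eq:ell} and \eqref{eq:boot}. Thus
\begin{equation}\label{eq:L2carl}
 \int\|\mathsf v\|_y^2\,dy\le C\int\bigl(\|L_2\mathsf v\|_y^2+\|\nabla L_2\mathsf v\|_y^2\bigr)dy.
\end{equation}

Let \(\mathsf w(y)\) be the functional \(z\mapsto w_z(y)\). Take \(\mathsf v=\chi\mathsf w\), with \(\chi\in C_c^\infty(B_4)\) equal to one on \(B_3\). Interior estimates for \(M\) give \(|z|_4(y)\le C\rho(y)^{9/2}\|z\|_y\). By \eqref{eq:w} and \eqref{eq:boot}, the contribution of \(\chi L_2\mathsf w\) to \eqref{eq:L2carl} is at most \(C_\ell\).

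The commutator \([L_2,\chi]\mathsf w\) is supported in \(\BB\setminus B_3\). By \eqref{eq:deep}, the norms \(\|\cdot\|_y\) with \(y\in\BB\setminus B_1\) agree up to a factor \(\exp(C\ell^{-200})\). Apply \eqref{eq:ell} and Lemma~\ref{lem:out} to an orthonormal basis of \(\mathcal X\) for one of these norms, and sum the squares. The sum of the terms \(S^2\) is at most \(C_\ell\), by the interior estimate just stated. We obtain
\[
 \int_{B_3}\|\mathsf w\|_y^2\,dy\le\exp(C\ell^{-200}-2\ell^{-201})\int_{B_2\setminus B_1}\|\mathsf w\|_y^2\,dy+C_\ell.
\]
The left side is finite. For small \(\ell\) it is therefore at most \(C_\ell\).

Since \(|m_\iota(y)|\le\|\mathsf w(y)\|_y\|z_{\iota,y}\|_y\), it remains to show that \(\|z_{\iota,y}\|_y^2\le C\rho(y)^{-2|\iota|-1}\). Where \(r\le\rho(y)^{1/2}\), we have \(r\asymp\rho(y)|x-y|\) and \(|z_{\iota,y}(x)|\le C|x-y|^{|\iota|}\). This region gives the required bound. Where \(r\ge\rho(y)^{1/2}\), the Lipschitz property of \(\rho^{0.99}\) gives \(e^{|x|^2}\le\rho(x)\le Cr^3\). The integrand there is at most \(Cr^Ce^{-cr}e^{-|x|^2}\). This region contributes less than any power of \(1/\rho(y)\).
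\end{proof}

\section{Rigidity of the moment equations}\label{sec:rig}

\subsection{An algebraic lemma}

To handle variable coefficients and complex null frequencies, we work in a module in which division by \(\xi\cdot\xi\) is not allowed. Let \(\mathcal A\) be a commutative \(\C\)-algebra with elements \(\kappa,\xi_1,\xi_2,\xi_3\). Assume that \(\kappa\), \(1-\kappa\) and \(n\cdot\xi\) are invertible, for some \(n\in\C^3\) with \(n\cdot n=0\). In this subsection, \(h\) is an elasticity tensor with entries in an \(\mathcal A\)-module \(\mathcal Q\).

For a vector of indeterminates \(\zeta\), put
\[
 \eta=\xi-\zeta,\qquad p=\zeta\cdot\zeta,\qquad q=\eta\cdot\eta,\qquad t=\tfrac12\xi\cdot\xi.
\]
Write \(ac=\frac12(a\otimes c+c\otimes a)\), and define the matrix \(\mathsf h\) by \(a^T\mathsf hc=h(a\eta,c\zeta)\). Set
\[
 \mathsf L=qI+\frac\kappa{1-\kappa}\eta\eta^T,\qquad\mathsf J=qI-\kappa\eta\eta^T,\qquad
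 \mathsf M=\begin{pmatrix}pI&0\\ \kappa\zeta^T&p\end{pmatrix},
\]
so that \(\mathsf J\mathsf L=q^2I\). The sign \(\equiv\) denotes congruence modulo \(\mathfrak I=(p,q)\).

\begin{lemma}\label{lem:alg}
Suppose that \(\mathsf h\,(I,\zeta)=\mathsf L\mathsf G+\mathsf S\mathsf M\) for some \(3\times4\) matrices \(\mathsf G,\mathsf S\) over \(\mathcal Q[\zeta]\).
\begin{enumerate}[label=\textup{(\alph*)}]
\item There are \(\phi,\phi'\in\mathcal Q\) with \(t^2h=t^2\bigl(\phi\NN(\xi)+\phi'\tr\otimes\tr\bigr)\).
\item If \(h=\phi'\tr\otimes\tr\), then \(\phi'=0\) and \(\mathsf G=\mathsf G'\mathsf M\) for some \(\mathsf G'\).
\end{enumerate}
\end{lemma}

\begin{proof}
Put \(e_-=n/(n\cdot\xi)\), \(e_+=\xi-te_-\) and \(e_0=ie_+\times e_-\). These vectors form a basis whose only nonzero products are \(e_+\cdot e_-=e_0\cdot e_0=1\). Write \(\zeta=\alpha e_++ye_0+\zeta_-e_-\) and \(\beta=1-\alpha\). Then \(p=y^2+2\alpha\zeta_-\) and \(q-p=2(t\beta-\zeta_-)\). Hence \(p,q\) is a regular sequence on \(\mathcal Q[\zeta]\). In particular, if \(f=pf_p+qf_q\), then \(f\) determines \(f_p\) and \(f_q\) modulo \(\mathfrak I\).

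Every class modulo \(\mathfrak I\) is uniquely the sum of an \emph{even part} \(f_0(\alpha)\) and an \emph{odd part} \(yf_1(\alpha)\). In the basis above,
\[
 \zeta\equiv(\alpha,y,t\beta),\qquad\eta\equiv(\beta,-y,t\alpha),\qquad y^2\equiv-2t\alpha\beta.
\]
Let \(P,Q,R,S,U,V\) denote \(e_+e_+,\ e_+e_0,\ e_+e_-,\ e_0e_0,\ e_0e_-,\ e_-e_-\), and put \(W=R-S\). We write \(PQ\) for \(h(P,Q)\), and similarly for the other components. With \(v=\beta e_0+ye_-\),
\begin{align*}
 \eta\eta&\equiv\beta^2P+2t\alpha\beta W+t^2\alpha^2V-2y(\beta Q+t\alpha U),&
 v\eta&\equiv\beta^2Q+3t\alpha\beta U+y(\beta W+t\alpha V),\\
 e_-\zeta&\equiv\alpha R+t\beta V+yU,\quad e_0\zeta\equiv\alpha Q+t\beta U+yS,&
 e_+\zeta&\equiv\alpha P+t\beta R+yQ.
\end{align*}

Let \(\mathsf s\) be the last column of \(\mathsf S\). For \(a=\eta\) or \(a=v\), the row \(a^T\mathsf L\) is divisible by \(q\). The last column of the hypothesis then shows that \(f=h(a\eta,\zeta\zeta)\equiv0\), with \(f_p\equiv a\cdot\mathsf s\). The other columns give
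\begin{equation}\label{eq:R}
 h(a\eta,c\zeta)\equiv\kappa f_p\,c\cdot\zeta\qquad\text{for all }c.
\end{equation}

\emph{Step 1: \(a=\eta\).} Here \(f\) is invariant under the exchange of \(\zeta\) and \(\eta\). So also \(h(c\eta,\zeta\zeta)\equiv\kappa f_q\,c\cdot\eta\). Differentiate \(f=pf_p+qf_q\) in \(\zeta\) and substitute these two relations. We get \((1-\kappa)(f_p\zeta-f_q\eta)\equiv0\). With \(g=f_p+f_q\), it follows that \(f_p\equiv\beta g\) and \(yg\equiv0\). In particular, \(g\equiv yg_1(\alpha)\).

By \eqref{eq:R}, \(h(\eta\eta,e_-\zeta)\equiv\kappa\alpha\beta yg_1\). The odd part on the left has degree at most two in \(\alpha\), so \(g_1\) is constant. The exchange fixes \(g\) and reverses \(y\), so \(g_1=0\). Thus \(f_p\equiv f_q\equiv0\), and \(h(\eta\eta,c\zeta)\equiv0\) for all \(c\). Taking \(c=e_-\) in the first two rows below, then \(c=e_0\) and \(c=e_+\), we read off
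\begin{equation}\label{eq:rel1}
\begin{gathered}
 t^2RV=tPV=0,\qquad t(2RW+4tUU+t^2VV)=0,\qquad PR=-4tQU-2t^2VW,\\
 t^2UV=2tRU,\qquad QR=tUW-t^2UV,\qquad PU=2tQV,\\
 t^2SV=2tQU,\qquad QQ=tSW-t^2UU,\qquad PS=2tQU,\\
 PP=-2t^2RW-4tQQ,\qquad PQ=2tQR.
\end{gathered}
\end{equation}
Modulo \(q-p\) alone, \(f\) is divisible by \((y^2+2t\alpha\beta)^2\) and has degree at most four in \(y\). So its coefficient of \(y^3\), which is \(2(\alpha-\beta)(QS-tSU)\), vanishes:
\begin{equation}\label{eq:rel2}
 QS=tSU.
\end{equation}

\emph{Step 2: \(a=v\).} Now let \(f=h(v\eta,\zeta\zeta)\). By Step 1, \(g=h(a\eta,\zeta\zeta)\equiv0\) for every constant vector \(a\). Differentiation along \(c\) gives
\[
 2h(a\eta,c\zeta)-h(ac,\zeta\zeta)\equiv2g_p\,c\cdot\zeta-2g_q\,c\cdot\eta.
\]
This identity is bilinear in \(a,c\), so we may substitute polynomial vectors. Take \(a=v\) and \(c\cdot\eta\equiv0\). By \eqref{eq:R},
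\[
 2(\kappa-1)f_p\,c\cdot\zeta\equiv h(vc,\zeta\zeta).
\]
The choice \(c=\eta\) gives \(tf_p\equiv0\). For \(c=v\), use \(v\cdot\zeta=y\) and \(vv\equiv\beta^2(2R+S)-2\beta\,e_-\eta\) to get
\[
 2(\kappa-1)yf_p\equiv\beta^2h(2R+S,\zeta\zeta).
\]
By \eqref{eq:rel1} and \eqref{eq:rel2}, the odd part on the right is \(2y\beta^2(\beta-\alpha)\,t(2RU+SU)\). But \(\kappa yf_p\equiv h(v\eta,e_0\zeta)\), whose odd part has degree at most two in \(\alpha\). Hence \(t(2RU+SU)=0\), and \(f_p\) is odd. Since \(tf_p\equiv0\), we get \(yf_p\equiv0\).

Thus \(h(v\eta,e_0\zeta)\equiv0\) and \(t\,h(v\eta,e_-\zeta)\equiv0\). Reading off coefficients, we have
\begin{equation}\label{eq:rel3}
\begin{gathered}
 tQU=tQV=0,\qquad QQ=2tSW-3t^2UU,\qquad QS=-tUW,\\
 t(RW+3tUU+t^2VV)=0,\qquad t(2RU+SU)=0.
\end{gathered}
\end{equation}

\emph{Step 3: proof of \textup{(a)}.} The nonzero components of \(\NN(\xi)\) are
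\[
 VV=8,\qquad UU=-4t,\qquad SS=-RS=4t^2,\qquad QQ=-4t^3,\qquad PP=8t^4.
\]
Those of \(\tr\otimes\tr\) are \(RR=RS=SS=1\). Both tensors satisfy \eqref{eq:rel1}--\eqref{eq:rel3}. Subtract multiples of them so that \(VV=RR=0\). The relations then give, in turn,
\[
 tRU=tSU=0,\qquad t^2UU=tRW=0,\qquad QQ=tSW=0.
\]
Substitution in the remaining relations shows that \(t^2\) annihilates all 21 components.

\emph{Step 4: proof of \textup{(b)}.} Here \(\mathsf h=\phi'\eta\zeta^T\). Write \(\mathsf G=(\mathsf G_1,\mathsf G_2)\), where \(\mathsf G_2\) is the last column. Then \(\phi'p\eta=\mathsf L\mathsf G_2+p\mathsf s\). Multiplication by \(\mathsf J\) gives \(\mathsf G_2=p\mathsf G_2'\), and so \(\mathsf s=\phi'\eta-\mathsf L\mathsf G_2'\). The other columns now give
\[
 (1-\kappa)\phi'\eta\zeta^T=\mathsf L(\mathsf G_1-\kappa\mathsf G_2'\zeta^T)\pmod p.
\]
Multiply by \(\mathsf J\), use \(\mathsf J\eta=(1-\kappa)q\eta\), and cancel \(q\). We find \(\phi'\eta\zeta^T\equiv0\), whence \(\phi'\alpha\beta=0\) and \(\phi'=0\). It follows that \(p\) divides \(\mathsf G_1-\kappa\mathsf G_2'\zeta^T\), which is the last assertion.
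\end{proof}

\begin{remark}\label{rem:num}
If \(\xi\in\C^3\) and \(t\ne0\), conclusion (a) also follows from \(\mathsf h\equiv0\). Indeed, \eqref{eq:R} then holds with \(\kappa=0\). The invertibility of \(\kappa\) was used only in the two degree arguments. They are unnecessary here, because \(yg\equiv0\) and \(tf_p\equiv0\) already give \(g\equiv0\) and \(f_p\equiv0\).
\end{remark}

\subsection{A closed system for the perturbation}

Let \(G=\sum_{|\iota|\le10}m_\iota D_\iota\). Reduction by \(Mz=0\) defines coefficients \(E_\iota\) near \(0\) such that, on solutions,
\begin{equation}\label{eq:E}
 L_1Gz+\Div(h\eps(Tz))=\sum_{|\iota|\le12}E_\iota D_\iota z.
\end{equation}
Each \(E_\iota\) is a linear differential expression in \(h\) and the moments of order at most 10.

\begin{proposition}\label{prop:sys}
There is a vector \(\mathbf V\), consisting of \(h\), these moments, and finitely many of their derivatives, such that near \(0\)
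\[
 \pp(x,\nabla)\Delta^2\mathbf V=\mathcal P\mathbf V+\mathcal DE.
\]
Here \(\mathcal P\) and \(\mathcal D\) are differential operators with smooth coefficients, and \(\mathcal P\) has order at most seven.
\end{proposition}

\begin{proof}
Assign the \emph{excess} \(|\gamma|-d(\iota)\) to \(\partial^\gamma m_\iota\), and the excess \(|\gamma|\) to \(\partial^\gamma h\). By Leibniz's rule, every term of \(E_\iota\) has excess at most \(2-d(\iota)\). Replace derivatives of \(z\) by \(\zeta\), and derivatives of the unknowns by \(-\xi\). By \eqref{eq:top}, the terms of top excess become the coefficients of \(\mathsf L\mathsf G-\mathsf h(I,\zeta)\) reduced modulo \(\mathsf M\), where \(\mathsf G\) is the symbol of \(\mu G\).

Consider the ring of polynomials in \(\xi\) with coefficients smooth near \(0\). Let \(\mathcal Q\) be the module over this ring generated by the components of the unknowns, modulo these top terms and the constraint \(\Pi\HH[h]=0\). It is graded by excess. Invert \(n\cdot\xi\) for a nonzero null vector \(n\). Lemma~\ref{lem:alg}(a), the constraint and \eqref{eq:N} give \(t^2\pp_i\phi=0\) for each component \(\pp_i\) of \(\pp\). So Lemma~\ref{lem:alg}(b) applies to \(t^2\pp_i(h,\mathsf G)\). A multiple \(\mathsf G'\mathsf M\) of degree at most one in \(\zeta_3\) is zero. Hence \(t^2\pp_i\) annihilates the localized module.

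Using three linearly independent null vectors, we conclude that \(\xi^\gamma t^2\pp_i\mathcal Q=0\) for all large \(|\gamma|\). Let \(\mathbf V\) consist of all derivatives of the unknowns of excess at most \(N\), with \(N\) large. For a component \(u\) of excess \(N\), the homogeneous identity just proved says that \(\pp_i(x,\nabla)\Delta^2u\) equals derivatives of \(E\) plus terms of excess at most \(N+7\). For a component of smaller excess this is trivially true. Every term of excess at most \(N+7\) is a derivative of \(\mathbf V\) of order at most seven.
\end{proof}

\begin{lemma}\label{lem:hypcarl}
If \(A\) is large and then \(\ell\) is small, there is a constant \(C\), independent of \(\delta\), such that
\[
 \|e^{\tau\psi}v\|\le C\|e^{\tau\psi}(\pp(x,\nabla)\Delta^2-\mathcal P)v\|\qquad(\tau\ge0,\ v\in C_c^\infty(B_3)).
\]
\end{lemma}

\begin{proof}
It suffices to treat large \(\tau\). Put \(\tau'=A\tau\) and \(\|v\|_k=\sum_{|\gamma|\le k}\tau'^{\,k-|\gamma|}\|e^{\tau\psi}\partial^\gamma v\|\). For \(A\ell\le1\), the two-parameter Carleman estimate for the Laplacian \cite{FI} states that \((A/\tau')^{1/2}\|v\|_2\le C\|\Delta v\|_0\). Applying it twice, and to derivatives, gives
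\begin{equation}\label{eq:bilap}
 A\|v\|_7\le C\tau'\|\Delta^2v\|_3.
\end{equation}
We claim that, with \(C\) independent of \(A\),
\begin{equation}\label{eq:pest}
 \tau'\|v\|_3\le C\|\pp(x,\nabla)v\|_0.
\end{equation}
After conjugation by \(e^{\tau\psi}\), the operator \(\pp(x,\nabla)\) differs from the Weyl quantization of \(a=\pp(x,i\xi-\tau'e_1)\) by an error at most \((CA\ell\tau'+C_A)\|v\|_3\). We extend \(a\) to all \(x\) by composing with a smooth map into a neighborhood of \(0\) that is the identity near \(0\). By \eqref{eq:hyp}, \(|a|^2\ge c\tau'^2(\tau'^2+|\xi|^2)^3\). Since \(\pp\) is real, \(\operatorname{Im}a\) is divisible by \(\tau'\). So the Poisson bracket in the symbol of \((a^w)^*a^w\) is \(\tau'\) times a symbol of order six. The Fefferman--Phong inequality \cite[Theorem 18.6.8]{H3} bounds an operator with nonnegative symbol of order eight from below by \(-C\|\cdot\|_3^2\). Hence \(\|a^w(e^{\tau\psi}v)\|^2\ge(c\tau'^2-C\tau')\|v\|_3^2\). This proves \eqref{eq:pest} when \(A\ell\) is small and \(\tau\) is large.

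Combining \eqref{eq:bilap} and \eqref{eq:pest} gives \(A\|v\|_7\le C\|\pp(x,\nabla)\Delta^2v\|_0\). For large \(A\) this absorbs \(\mathcal P\).
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume \(h\ne0\) and arrange \eqref{eq:ball}. Fix \(A\), then \(\sigma\) and \(\rho_0\), and then a small \(\ell\), as above. Since \(h\) vanishes for \(x_1\ge0\), we have \(|h|_2\le C|x_1|^{1001}\). On \(B_4\cap\{x_1\le-2\delta\}\) we have \(g_b\le C/|x_1|\). We may therefore choose \(\ell\) so that \eqref{eq:boot} holds for \(b=0\), and so that for all \(b,\delta\)
\begin{equation}\label{eq:auto}
 |h|_2\le\tfrac12\rho^{-10}\quad\text{on }B_4\cap\{x_1\le-2\delta\}.
\end{equation}
From now on constants may depend on \(\ell\), but not on \(b\) or \(\delta\).

We use the following interpolation fact. If \(f\) is a fixed function, smooth near \(\overline{B_4}\) and zero outside \(\BB\), and \(k>0\), then
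\begin{equation}\label{eq:interp}
 \int_{B_3}\rho^{2k}|f|^2\le C\quad\Longrightarrow\quad|\partial^\gamma f|\le C_\gamma\rho^{-k+0.05}\ \text{ on }B_4,\text{ for every }\gamma.
\end{equation}
Off \(B_1\) this follows from \eqref{eq:deep}. For \(y\in B_1\), we have \(\rho\ge c\rho(y)\) on the cube \(y+[0,\ell]^3\subset B_3\), because \(g_b\) increases with \(x_1\). Interpolate on this cube between the \(L^2\) norm and a high \(C^m\) norm.

Suppose that \eqref{eq:boot} holds for some \(b\). By Proposition~\ref{prop:mom}, \eqref{eq:mom} and \eqref{eq:interp}, the following bounds hold together with all derivatives:
\[
 h=O(\rho^{-9.95}),\qquad w_z=O(\rho^{-0.45})\quad(z\in\mathcal Z),\qquad m_\iota=O(\rho^{-11})\quad(|\iota|>10).
\]
For \(z\in\mathcal Z\), equations \eqref{eq:w} and \eqref{eq:mom} show that the left side of \eqref{eq:E} equals
\[
 -L_1\sum_{|\iota|>10}m_\iota D_\iota z-\Div(h\eps(w_z)).
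\]
By Lemma~\ref{lem:jets}, \(E\) and all its derivatives are therefore \(O(\rho^{-10.4})\).

Apply Lemma~\ref{lem:hypcarl} to \(\chi\mathbf V\), where \(\chi\in C_c^\infty(B_3)\) equals one on \(B_2\). By \eqref{eq:family}, \(g_b^{2080}\) is the integral of \(e^{2\tau\psi}\) against a positive measure on \(\tau\ge0\). Integrating the squared estimate against this measure gives the same estimate with the weight \(g_b^{2080}\asymp\rho^{20.8}\). Its right side is bounded: Proposition~\ref{prop:sys} controls the main term, and the commutator with \(\chi\) is supported in \(\BB\setminus B_1\), where \(\rho\) is bounded. Hence \(\int_{B_3}\rho^{20.8}|h|^2\le C\), and \eqref{eq:interp} gives
\[
 |h|_2\le C\rho^{-10.35}\quad\text{on }B_4.
\]
Where \(x_1\ge-2\delta\) we also have \(|h|_2\le C\delta\). A weighted geometric mean of the two bounds gives \(|h|_2\le C\delta^{1/30}\rho^{-10}\) there. Fix \(\delta\) with \(C\delta^{1/30}\le\frac12\).

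Together with \eqref{eq:auto}, this shows that \(\sup_{B_4}\rho^{10}|h|_2\) never lies in \((\frac12,1]\). It depends continuously on \(b\) and is at most one for \(b=0\). So \eqref{eq:boot} holds for every \(b\). As \(b\to\infty\), we have \(\rho\to\infty\) on \(\{x_1>-\delta\}\). Thus \(h\) vanishes near \(0\), contrary to \eqref{eq:ball}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
(a) The relation says that \(\HH[\CC_2](e_3)=0\). Take \(\Pi H=H(e_3)\). Then \(35\pp=8\xi_3^4-24\xi_3^2|\xi'|^2+3|\xi'|^4\) for real \(\xi=(\xi',\xi_3)\). The polynomial \(8\tau^4-24\tau^2+3\) has four distinct real roots \(\tau_j\). Therefore
\[
 35|\pp(e_3+i\xi)|=8\prod_j\bigl|\xi_3-i-\tau_j|\xi'|\bigr|\ge c(1+|\xi|)^3.
\]

In the other cases, extend the axes slightly beyond \(\overline\Omega\). Restrict forms to the null conic \(v=(1-\tau^2,i(1+\tau^2),2\tau)\). This identifies \(\xi\) with the quadratic polynomial \(\xi\cdot v\), and \(Z_\xi\) with its fourth power.

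(b) Here \(\HH[\CC_2]\in\R Z_n\). Let \(\Pi\) be the orthogonal projection onto \(Z_n^\perp\). The fourth-power map \([\xi]\mapsto[Z_\xi]\) is an injective immersion of the projective plane. So \(|\Pi Z_\xi|\ge c|\xi\times n||\xi|^3\), and \eqref{eq:hyp} holds if \(e\times n\ne0\).

(c) Let \(*\) denote the reflection, and put \(\Pi H=H-H^*\). On the conic, \(\Pi Z_\xi=\prod_{j=0}^3(\xi-i^j\xi^*)\cdot v\). The norm of a product of polynomials of fixed degrees is comparable to the product of their norms. So \(|\Pi Z_\xi|\asymp|\xi\cdot n||\xi\times n||\xi|^2\), which gives \eqref{eq:hyp} for the stated direction.

(d) In the cubic frame, \(\HH[\CC_2]\) is a multiple of the form whose restriction is \(1+14\tau^4+\tau^8\). This is not a fourth power. The projection \(\Pi\) onto its orthogonal complement therefore satisfies \(|\Pi Z_\xi|\ge c|\xi|^4\).
\end{proof}

\appendix
\section{Boundary determination to arbitrary order}\label{app}

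Here \(\nu\) is the inward unit normal and \(r\) is the distance to the boundary. From the main text we use only the notation and algebra of Lemma~\ref{lem:alg} and Remark~\ref{rem:num}.

\subsection{Tensors with an isotropic impedance}

Freeze a tensor at a boundary point and take \(\nu=e_3\). For a unit tangent vector \(\xi\), put \(\mathsf A_{ik}=C_{i3k3}\), \(\mathsf R_{ik}=C_{i3kl}\xi_l\) and \(\mathsf Q_{ik}=C_{ijkl}\xi_j\xi_l\). The principal symbol of the DN map is the half-space impedance \(\mathsf Y(\xi)\); see \cite{Tan}. Substituting the decaying solutions in the equation gives
\begin{equation}\label{eq:ric}
 (\mathsf Y-i\mathsf R^T)\mathsf A^{-1}(\mathsf Y+i\mathsf R)=\mathsf Q.
\end{equation}
For the isotropic tensor \(\CC_1\) one has \(\mathsf Y=\mathsf D+ik(\nu\xi^T-\xi\nu^T)\); see \cite[Appendix D]{DD}. Here, in the frame \((\xi,\nu\times\xi,\nu)\),
\[
 \mathsf D=\operatorname{diag}(d,\mu,d),\qquad d=\frac{2\mu(\lambda+2\mu)}{\lambda+3\mu},\qquad k=\frac{2\mu^2}{\lambda+3\mu}.
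\]

\begin{lemma}\label{lem:imp}
A strongly convex tensor with this impedance is transversely isotropic about \(\nu\). For some \(m\in(-1,1)\) it is the tensor \(\CC^m\) given by
\begin{gather*}
 C_{1313}=\frac k{1-m},\qquad C_{3333}=\frac{d^2}{k(1+m)},\qquad C_{1133}=mC_{3333}-k,\\
 C_{1111}=\frac{d^2}{C_{1313}}+m^2C_{3333},\qquad C_{1212}=\frac{\mu^2}{C_{1313}}.
\end{gather*}
Moreover \(\HH[\CC^m]=8\phi Z_\nu\), where \(d\phi/dm<0\), and \(\phi=0\) exactly when \(\CC^m=\CC_1\).
\end{lemma}

\begin{proof}
Put \(\mathsf X=\mathsf A^{-1}(\mathsf R+k(\nu\xi^T-\xi\nu^T))\). Equation \eqref{eq:ric} says that \(\mathsf D\mathsf X\) is symmetric and that \(\mathsf Q=\mathsf D\mathsf A^{-1}\mathsf D+\mathsf X^T\mathsf A\mathsf X\). The elastic symmetries give \(\mathsf R\nu=\mathsf A\xi\) and \(\mathsf Q\nu=\mathsf R^T\xi\). Hence, successively,
\[
 \mathsf X\nu=\xi-k\mathsf A^{-1}\xi,\qquad k\mathsf X^T\xi=d\,\mathsf D\mathsf A^{-1}\nu-k\nu,\qquad\mathsf X\xi=n_0:=\frac{d^2}k\mathsf A^{-1}\nu-\nu.
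\]
The expression \(\mathsf X(\xi)\xi'\) is symmetric and bilinear in tangent vectors \(\xi,\xi'\). It therefore equals \((\xi\cdot\xi')n_0\). So the middle column of \(\mathsf X\) vanishes, and then so does its middle row, for every \(\xi\).

It follows that \(n_0=m\nu\), that \(\mathsf A\) is scalar on the tangent plane, and that \(\mathsf X=m(\nu\xi^T+\xi\nu^T)\). This determines \(\mathsf A,\mathsf R,\mathsf Q\), and gives the stated tensor. Evaluating its quartic form at the null vector \(e_1+ie_3\) gives
\[
 8\phi=C_{1111}+C_{3333}-2C_{1133}-4C_{1313}=\frac{2d^2(1-m)}{k(1+m)}-\frac{2k(1+m)}{1-m}.
\]
This has negative derivative and vanishes at \(m_0=(\lambda+\mu)/(\lambda+3\mu)\), where \(\CC^{m_0}=\CC_1\).
\end{proof}

\begin{remark}\label{rem:half}
Conversely, every \(\CC^m\) satisfies \eqref{eq:ric} with the same \(\mathsf Y\). Let \(\CC_1\) be constant on \(\{x_3>0\}\). Let \(m(x_3)\) be smooth, close to \(m_0\), and equal to \(m_0\) outside \((1,2)\). If \(U'=-\tau\mathsf A^{-1}(\mathsf Y+i\mathsf R)U\) with \(\tau>0\), then \(e^{i\tau\xi\cdot x}U(x_3)\) is a decaying solution for \(\CC^{m(x_3)}\), with outward traction amplitude \(\tau\mathsf YU(0)\). This layered anisotropic half-space therefore has exactly the DN map of the isotropic one.
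\end{remark}

\subsection{The linearized half-space problem}

Let \(\CC_1\) be constant on the half-space \(r=x\cdot\nu>0\). For a constant tensor \(h\), let \(\mathcal I_jh\) be the family of integrals \(\int_0^\infty r^jh(\eps(u),\eps(\bar v))\,dr\). Here \(u,v\) are decaying solutions with a common unit tangential frequency.

\begin{lemma}\label{lem:lin}
\textup{(a)} Let \(f\) be smooth with bounded support and \(f=O(r^4)\). Then \(\int(\NN(\nabla)f)(\eps(u),\eps(v))\,dx=0\) for all smooth solutions \(u,v\).

\textup{(b)} For every \(j\ge0\), \(\ker\mathcal I_j=\R\NN(\nu)\).
\end{lemma}

\begin{proof}
(a) For the tensor \(\NN(\xi)\), with \(\xi=\zeta+\eta\), we have
\begin{gather*}
 \mathsf h=(\eta\cdot\mathsf K\zeta)\mathsf K+(\mathsf K\zeta)(\mathsf K\eta)^T-4t^2\eta\zeta^T,\\
 \mathsf K\zeta\equiv-2t\eta,\qquad\mathsf K\eta\equiv-2t\zeta,\qquad\eta\cdot\mathsf K\zeta=\tfrac12(p-q)^2-t(p+q).
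\end{gather*}
Thus \(\mathsf h\equiv0\). Modulo \(\mathfrak I^2\), we get \(\mathsf h\zeta=4t^2q\eta\) and \(\eta^T\mathsf h=4t^2p\zeta^T\). Modulo \(\mathfrak I^3\), we get \(\eta^T\mathsf h\zeta=2t^2(p^2+q^2)\). Since \(\mathfrak I^3\subset(p^2,q^2)\),
\[
 (qI-\kappa\eta\eta^T)\,\mathsf h\,(pI-\kappa\zeta\zeta^T)\in(p^2,q^2).
\]
Every solution is locally of the Galerkin form \((\Delta-\kappa\nabla\Div)B\) with \(\Delta^2B=0\). So \(\NN(\nabla)\), contracted with \(\eps(u)\otimes\eps(v)\), gives zero. Four integrations by parts prove (a).

(b) Let \(\zeta=i\xi'-\nu\), with \(\xi'\) a unit tangent vector. The strains of the decaying solutions are
\[
 \Bigl(a\zeta+\frac{\kappa\,a\cdot\zeta}{2(1-\kappa)}\,r\,\zeta\zeta\Bigr)e^{\zeta\cdot x},\qquad a\in\C^3.
\]
Take \(a=\zeta\) first in both solutions, then in one of them, and then let both vectors be arbitrary. This shows that \(\mathcal I_jh=0\) if and only if \(h(a\zeta,c\bar\zeta)=0\) for all \(a,c,\xi'\). With \(\xi=-2\nu\), these points are Zariski dense in the conic \(p=q=0\). The condition is therefore \(\mathsf h\equiv0\). It holds for \(\NN(\nu)\) and fails for \(\tr\otimes\tr\), so Remark~\ref{rem:num} gives (b).
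\end{proof}

\subsection{Vanishing of the boundary Taylor series}

\begin{theorem}\label{thm:bdry}
Under the hypotheses of Theorem~\ref{thm:main}, \(h\) vanishes to infinite order on \(\partial\Omega\).
\end{theorem}

\begin{proof}
Suppose that \(h=r^jh_j+r^{j+1}h_{j+1}+O(r^{j+2})\) along \(\partial\Omega\), with \(j\ge0\). We show that \(h_j=0\). With \(\mathcal K_1,\mathcal K_2\) the Poisson operators of the two media,
\begin{equation}\label{eq:betti}
 0=\langle(\Lambda_{\CC_2}-\Lambda_{\CC_1})f,g\rangle=\int_\Omega h\bigl(\eps(\mathcal K_2f),\eps(\mathcal K_1g)\bigr).
\end{equation}
By the boundary calculus \cite{BdM}, the integral defines a classical pseudodifferential operator of order \(1-j\). For \(j\ge1\) its principal symbol is \(\mathcal I_jh_j\). So \(h_j=\phi\NN(\nu)\) for some \(\phi\in C^\infty(\partial\Omega)\). For \(j=0\), Lemma~\ref{lem:imp} gives \(h_0=\CC^m-\CC_1\), which we parametrize by \(\phi\). The derivative of this curve at \(\phi=0\) lies in \(\ker\mathcal I_0\), and hence equals \(\NN(\nu)\). In both cases, with \(\nabla'\) the tangential gradient,
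\[
 \HH[h_j]=8\phi Z_\nu,\qquad h_j=O(|\phi|),\qquad\nabla'h_j=\nabla'\phi\otimes\NN(\nu)+O(|\phi|).
\]

By the composition formula, the next term of the symbol of \eqref{eq:betti} is
\[
 \mathcal I_{j+1}h_{j+1}+\mathcal J(\nabla'h_j)+O(|h_j|).
\]
The two linear maps here depend only on the principal symbols of \(\mathcal K_1,\mathcal K_2\) over the point. These symbols differ by \(O(|h_0|)\). Within the stated error, we may therefore take the maps of the frozen isotropic half-space.

To compute \(\mathcal J\), apply Lemma~\ref{lem:lin}(a) with \(f=\frac{j!}{(j+4)!}r^{j+4}f_0(x')\) near the boundary. Since
\[
 \NN(\nabla)f=r^jf_0\NN(\nu)+\frac{r^{j+1}}{j+1}d\NN_\nu(\nabla'f_0)+O(r^{j+2}),
\]
we get \(\mathcal J(a\otimes\NN(\nu))=-\mathcal I_{j+1}d\NN_\nu(a)/(j+1)\) for tangent vectors \(a\). Lemma~\ref{lem:lin}(b) now gives, uniformly on \(\partial\Omega\),
\[
 h_{j+1}\in\frac1{j+1}d\NN_\nu(\nabla'\phi)+\R\NN(\nu)+O(|\phi|).
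\]
The constraint \(\Pi\HH[h]=0\) gives \(\phi\,\pp(x,\nu)=0\) and \(\Pi\HH[h_{j+1}]=O(|\phi|)\). So wherever \(\phi\ne0\),
\begin{equation}\label{eq:transp}
 \pp(x,\nu)=0,\qquad|\partial_\xi\pp(x,\nu)\nabla'\phi|\le C|\phi|.
\end{equation}
At such a point \(\partial_\xi\pp(x,\nu)\nu=0\), by homogeneity. Letting \(\xi\to\infty\) along \(\nu\) in \eqref{eq:hyp} gives \(|\partial_\xi\pp(x,\nu)e|\ge c\).

If \(\phi\) is not identically zero, consider a maximum point of \(e^{\tau e\cdot x}|\phi|\) on \(\partial\Omega\). There \(\nabla'\phi=-\tau\phi\,(e-(e\cdot\nu)\nu)\), and \eqref{eq:transp} gives \(c\tau\le C\). This is false for large \(\tau\). Hence \(\phi=0\) and \(h_j=0\), and the theorem follows by induction.
\end{proof}

\end{document}
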